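\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\Av}{\mathsf{E}_T}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\title{Dynamical phase transitions in the entropy production\\ of interacting active particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the entropy production of $N$ active Brownian or run-and-tumble particles with a singular short-range repulsion, including the Weeks-Chandler-Andersen potential in two and three dimensions. For each $N$ it obeys a large deviation principle with the Gallavotti-Cohen symmetry. We prove that a first-order dynamical phase transition appears in the thermodynamic limit, at every density and every activity. The mean entropy production per particle stays bounded away from zero, yet the rate function per particle tends to zero on the whole interval between zero and the mean, and trajectories that produce no entropy are phase separated. For run-and-tumble particles whose speed distribution has little mass near its maximum, we also compute the tails of the rate function and prove that a large entropy production makes all particles swim in the same direction.
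\end{abstract}

\section{Introduction}

Consider $N$ particles that evolve randomly during the time interval $[0,T]$. Let $\mu^+_T$ be the law of their trajectory and $\mu^-_T$ the law of the trajectory read backwards. When these laws are equivalent, the \textit{entropy production rate} per particle is
\[
e_{N,T}:=\frac{1}{NT}\ln\frac{d\mu^+_T}{d\mu^-_T}.
\]
It satisfies a \textit{large deviation principle} with \textit{rate function} $I_N$ if $I_N$ has compact level sets and, for all Borel sets $\mathcal B\subseteq\Rl$,
\[
-\inf_{\mathcal B^o}I_N\le\liminf_{T\uparrow\infty}\frac{\ln\prob[e_{N,T}\in\mathcal B]}{NT}\le\limsup_{T\uparrow\infty}\frac{\ln\prob[e_{N,T}\in\mathcal B]}{NT}\le-\inf_{\bar{\mathcal B}}I_N .
\]
The \textit{Gallavotti-Cohen symmetry} is the identity $I_N(-w)=I_N(w)+w$ \cite{GC,Kurchan,LS,Maes}. We refer to \cite{CJPS} for a survey of the rigorous theory and to \cite{Diff} for recent work on diffusions. Singularities and affine stretches of a rate function signal a change in the way a fluctuation is realized, and are called \textit{dynamical phase transitions}.

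Zamparo and Semeraro \cite{ZS} showed that boundary terms create affine stretches for the entropy production of Gauss-Markov chains. Their theory was motivated in part by active matter, and it was applied in \cite{SGSZ} to one self-propelled particle in a harmonic trap. The phenomena that first drew attention to work fluctuations in active matter are collective, however, and arise from the collisions of many particles \cite{Cagnetta,Nemoto}. They are the subject of this paper.

Fix a dimension $d\ge2$ and a density $\rho>0$. We place $N\ge2$ particles on the torus $\To:=\Rl^d/L\mathbb Z^d$, where $L:=(N/\rho)^{1/d}\ge10$. In units where the temperature, the mobility and the interaction range equal one, their positions $X=(X_1,\dots,X_N)$ solve
\begin{equation}
dX_i=\big[u_i+F_i(X)\big]dt+\sqrt2\,dB_i,\qquad F:=-\nabla U,\qquad U(x):=\sum_{i<j}V(r_{ij}).
\label{model}
\end{equation}
Here $r_{ij}$ is the distance between $x_i$ and $x_j$, and the $B_i$ are independent Brownian motions. The potential $V:(0,\infty)\to[0,\infty)$ is non-increasing, vanishes on $[1,\infty)$ and has a locally Lipschitz derivative. It is twice differentiable near the origin, and
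\begin{equation}
\lim_{r\downarrow0}r^{s+2}V''(r)=As(s+1)\qquad\text{for some }A>0\text{ and }s>d.
\label{pot}
\end{equation}
The \textit{propulsions} $u_i\in\Rl^d$ are i.i.d.\ stationary Markov processes, independent of $B$, with one-time law $\nu$ and generator $\mathcal G$. They are of one of two types, and in both $\gamma>0$ and $v>0$.
\begin{itemize}
\item For \textit{active Brownian particles}, $u_i$ is a Brownian motion on the sphere of radius $v$, whose speed is fixed by $\mathcal Gu=-\gamma u$.
\item For \textit{run-and-tumble particles}, $u_i$ is redrawn at rate $\gamma$ from a centered law $\nu$ with compact support, and $v$ is the largest speed in the support.
\end{itemize}
The process $Z:=(X,u)$ starts from $m:=\pi\otimes\nu^{\otimes N}$, where $\pi(dx)\propto e^{-U(x)}dx$ is the Gibbs measure. As in \cite{Nemoto,GrandPre}, time reversal does not change the sign of the propulsions. The entropy production then coincides with the so-called \textit{active work}.

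\begin{lemma}
\label{lem:ep}
For all $T>0$ one has $NT\,e_{N,T}=W_T:=\int_0^T\langle u,dX\rangle$ almost surely.
\end{lemma}

Nemoto, Fodor, Cates, Jack and Tailleur \cite{Nemoto} predicted two dynamical phase transitions for active Brownian particles as $N\uparrow\infty$. Below the mean the rate function should vanish, and the particles should gather in a dense arrested cluster, whether or not the typical dynamics is phase separated. Well above the mean the particles should flock, although no force aligns them. The evidence consists of simulations, a hydrodynamic argument, and the variational idea that a cluster can be held together by forces acting only on its surface. We shall use this last idea. The picture was developed further in \cite{GrandPre,Keta} and is reviewed in \cite{FJC}. Exact calculations exist for two particles on a ring \cite{Keta} and for a one-dimensional lattice gas whose rates are scaled with the size of the system \cite{Agranov}. Alignment has been proved for a related non-Hermitian quantum chain in which orientations never change \cite{Takasan}. For the model (\ref{model}) we know of no proof of either transition. The authors of \cite{Nemoto} observe that the singular forces already obstruct the usual treatment at fixed $N$.

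Section \ref{sec:main} states our results, and Section \ref{sec:wca} specializes them to the potential used in simulations. The four theorems are proved in Sections \ref{sec:ldp}--\ref{sec:flock}, one per section. Technical lemmas are proved in the appendices.

\subsection{Main results}
\label{sec:main}

The letters $c$ and $C$ denote positive constants that depend only on $d$, $\rho$, $V$ and the propulsion process. Any further dependence, in particular on $N$, is shown by a subscript. We write $|u|^2:=\sum_i|u_i|^2$ and $\bar u:=N^{-1}\sum_iu_i$. The first theorem concerns a fixed number of particles.

\begin{theorem}
\label{th:ldp}
For each $N$:
\begin{enumerate}
\item for all $T>0$ and $\lambda\ge0$, with $\beta:=\lambda(1+\lambda)$,
\[
\Ex\Big[e^{\beta N\int_0^T|\bar u|^2dt}\Big]\le\Ex\big[e^{\lambda W_T}\big]\le\Ex\Big[e^{\beta\int_0^T|u|^2dt}\Big];
\]
\item the limit $\psi_N(\lambda):=\lim_{T\uparrow\infty}(NT)^{-1}\ln\Ex[e^{\lambda W_T}]$ exists for all $\lambda\in\Rl$, and $e_{N,T}$ satisfies a large deviation principle with the finite convex rate function $I_N(w):=\sup_\lambda\{\lambda w-\psi_N(\lambda)\}$, which has the Gallavotti-Cohen symmetry;
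\item as $T\uparrow\infty$, $e_{N,T}$ converges in $L^1$ to a constant $\bar w_N$.
\end{enumerate}
\end{theorem}

Part 1 places every interacting system between a rigid cluster and an ideal gas. A flat stretch on $[0,\bar w_N]$ would mean nothing if $\bar w_N$ tended to zero, and this could happen if the particles jammed into a highly stressed network that spans the torus. The steady state is not known explicitly, and the next theorem excludes this scenario without any smallness assumption. Put
\[
r_i:=\min\Big\{1,\min_{j\ne i}r_{ij}\Big\},\qquad P:=\sum_{i=1}^Nr_i^{-s}.
\]
The energy and the virial of the forces are both bounded by $CP$, as (\ref{pack}) below shows.

\begin{theorem}
\label{th:pos}
There is a constant $w_\star>0$, independent of $N$, such that
\[
\limsup_{T\uparrow\infty}\frac1T\int_0^T\Ex\big[P(X(t))\big]dt\le CN\qquad\text{and}\qquad \bar w_N\ge w_\star .
\]
\end{theorem}

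Our main result uses a mechanically stable crystal. Let $\mathbb A:=\{z\in2^{-1/2}\mathbb Z^{d+1}:\sum_az_a=0\}$, identified isometrically with a lattice in $\Rl^d$. It is the triangular lattice for $d=2$ and the face-centered cubic lattice for $d=3$, with unit spacing. We ask that the repulsion be steep enough for
\begin{equation}
\sum_{z\in\mathbb A\setminus\{0\}}|z|^{2-s}<\frac{d(s+2)}{2}.
\label{steep}
\end{equation}
This condition implies $s>d+2$. It holds for all large $s$ in any dimension, and for all $s\ge12$ when $d=2,3$. Let $\mathcal V(x)$ be the volume of the set of points of $\To$ within distance one of some particle.

\begin{theorem}
\label{th:arrest}
Assume (\ref{steep}) and set $\alpha:=2/[d(2s+5)]$. Then:
\begin{enumerate}
\item for all $N$, all $T>0$ and all $\lambda\in[-1,0]$
\[
e^{-CNT(N^{-\alpha}+T^{-\alpha})}\le\Ex\big[e^{\lambda W_T}\big]\le1,\qquad \prob[W_T\le0]\ge\tfrac14\,e^{-CNT(N^{-\alpha}+T^{-\alpha})};
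\]
\item $0\le I_N(w)-\max\{-w,0\}\le CN^{-\alpha}$ whenever $|w|\le\bar w_N$;
\item for each $\epsilon>0$ there is $\kappa>0$ such that, for all $N,T\ge1/\kappa$ and $w\in[0,\kappa]$,
\[
\prob\bigg[\frac1T\int_0^T\mathcal V(X(t))\,dt\ge\epsilon L^d\ \bigg|\ e_{N,T}\le w\bigg]\le e^{-\kappa NT}.
\]
\end{enumerate}
\end{theorem}

Jensen's inequality gives $\psi_N(\lambda)\ge\lambda\bar w_N$. By Theorems \ref{th:pos} and \ref{th:arrest}, every limit point $\psi$ of the locally bounded convex functions $\psi_N$ therefore satisfies
\[
\psi=0\ \text{ on }[-1,0],\qquad\psi'(0^+)\ge w_\star>0=\psi'(0^-).
\]
This is the first-order transition at zero bias predicted in \cite{Nemoto}. Part 3 confirms the predicted phase separation: when the entropy production is suppressed, almost all of the torus is empty. Parts 1 and 3 do not depend on the order in which $N$ and $T$ become large.

The last theorem concerns the opposite tail.

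\begin{theorem}
\label{th:flock}
Consider run-and-tumble particles for which
\begin{equation}
\beta_c:=\gamma\int\frac{\nu(du)}{v^2-|u|^2}<+\infty,
\label{edge}
\end{equation}
and set $w_c:=v^2\sqrt{1+4\beta_c}$. For every $N$ and every $w>w_c$:
\begin{enumerate}
\item $I_N(w)=\gamma+(w-v^2)^2/(4v^2)$;
\item conditionally on $e_{N,T}\ge w$, the time average $T^{-1}\int_0^T|\bar u|^2dt$ converges in probability to its largest possible value $v^2$ as $T\uparrow\infty$.
\end{enumerate}
\end{theorem}

The conditioned particles thus form a single, perfectly polarized flock, above a threshold that does not depend on $N$, $\rho$ or $V$. Conditions of the type (\ref{edge}) are known to make the fluctuations of one free particle condense into a single long run \cite{Caillerie,Mori}, and the formula in part 1 is also the one for free particles. Free particles choose their directions independently. The alignment in part 2 is caused by the collisions.

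Two questions are left open. Theorem \ref{th:flock} does not cover particles of constant speed, so the flocking of active Brownian particles remains unproved. We also do not prove that $I_N$ converges outside the ranges described above, or that $\bar w_N$ converges.

\subsection{Entropy production with the Weeks-Chandler-Andersen potential}
\label{sec:wca}

The simulations of \cite{Nemoto,GrandPre,Keta} use the potential that in our units reads $V(r)=A(r^{-6}-1)^2$ for $r\le1$. It satisfies (\ref{pot}) with $s=12$. Let us check (\ref{steep}) for $d=2,3$. The lattice $\mathbb A$ has $d(d+1)$ vectors of length one, and its other non-zero vectors have length at least $\sqrt2$. A ball of radius $t\ge1$ contains at most $(2t+1)^d\le(3t)^d$ lattice points. Hence
\[
\sum_{z\ne0}|z|^{-10}\le d(d+1)+10\int_{\sqrt2}^\infty(3t)^dt^{-11}dt<d(d+1)+4<7d ,
\]
and Theorem \ref{th:arrest} applies for all values of $A$, $\rho$, $v$ and $\gamma$.

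\begin{example}
Free active Brownian particles have the rate function $(w-v^2)^2/(4v^2)$. By Theorem \ref{th:ldp}, this parabola is a lower bound for $I_N(w)$ when $w\ge v^2$, so that large positive fluctuations have a cost of order $NT$. At $w=0$ the parabola equals $v^2/4$, whereas $I_N(0)$ tends to zero, however dilute the system is.
\end{example}

\begin{example}
Take run-and-tumble particles such that $\nu$ has a density proportional to $v^2-|u|^2$ on the ball of radius $v$. Then $\beta_c=\gamma(d+2)/(2v^2)$, and both arrest and flocking occur in the same system:
\[
\lim_{N\uparrow\infty}I_N(w)=\begin{cases}\max\{-w,0\}&\text{if }|w|\le w_\star,\\ \gamma+(w-v^2)^2/(4v^2)&\text{if }|w|>v\sqrt{v^2+2(d+2)\gamma}.\end{cases}
\]
\end{example}

\section{Proof of Lemma \ref{lem:ep} and Theorem \ref{th:ldp}}
\label{sec:ldp}

We compare (\ref{model}) with the passive system. Section \ref{sec:passive} sets up the comparison, Section \ref{sec:cgf} bounds the generating function, and Section \ref{sec:sub} proves the large deviation principle. By (\ref{pot}) there is $r_0\in(0,1]$ such that
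\begin{equation}
V+r|V'|+r^2|V''|\le Cr^{-s}\ \text{ for a.e. }r>0,\qquad \min\{V,r|V'|\}\ge cr^{-s}\ \text{ for }r\le r_0 .
\label{Vb}
\end{equation}
Let $\mathcal X\subset\To^N$ be the set of configurations without coinciding particles. It is open and connected.

\subsection{The passive system}
\label{sec:passive}

Let $\prob^0$ be the law of $Z$, started from $m$, when the term $u_i\,dt$ is deleted from (\ref{model}). Under $\prob^0$ the positions and the propulsions are independent stationary reversible processes. A subscript $z$ indicates a start at the point $z$. The next lemma is proved in Appendix \ref{app:erg}, and it contains part 3 of Theorem \ref{th:ldp}.

\begin{lemma}
\label{lem:erg}
Neither the active nor the passive process ever leaves $\mathcal X$. Moreover $\prob^0_z[Z(3)\in\cdot\,]\ge c_Nm$ for all $z$, and under $\prob$ the ratio $W_T/T$ converges in $L^1$ to a constant.
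\end{lemma}

Following Lyons and Zheng \cite{LZ}, we introduce a forward and a backward martingale. Set
\[
M_T:=\frac12W_T-\frac12\int_0^T\langle u,F\rangle dt,\qquad \hat M_T:=-\frac12W_T-\frac12\int_0^T\langle u,F\rangle dt,\qquad S_T:=\int_0^T|u|^2dt .
\]
Under $\prob^0$ we have $M_T=2^{-1/2}\int_0^T\langle u,dB\rangle$. Since $u$ and $X$ have no covariation, time reversal changes $W_T$ into $-W_T$, and hence $M_T$ into $\hat M_T$. It also preserves $\prob^0$. So under $\prob^0$, given the path of $u$, each of $M_T$ and $\hat M_T$ is a centered Gaussian variable with variance $S_T/2$. Girsanov's theorem yields
\begin{equation}
d\mu_T^+=e^{M_T-S_T/4}\,d\prob^0,\qquad d\mu_T^-=e^{\hat M_T-S_T/4}\,d\prob^0 .
\label{gir}
\end{equation}
As $M_T-\hat M_T=W_T$, Lemma \ref{lem:ep} follows. We also see that the measure $e^{-W_T/2}d\mu^+_T$ is invariant under time reversal, so that
\begin{equation}
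\Ex\big[e^{\lambda W_T}\big]=\Ex\big[e^{-(1+\lambda)W_T}\big]\qquad\text{for all }\lambda\in\Rl .
\label{sym}
\end{equation}

The Dirichlet form of the passive process is $\mathcal E(g,h):=\int\langle\nabla g,\nabla h\rangle dm+\mathcal E_u(g,h)$. The gradient acts on the positions, and $\mathcal E_u$ is the Dirichlet form of the $N$ propulsions, integrated against $\pi$. The domain $\mathcal H$ is the closure of the Lipschitz functions whose support in $x$ is a compact subset of $\mathcal X$. Cutting off with functions of $U$ shows that $\mathcal H$ contains every locally Lipschitz function that grows, together with its derivatives, at most polynomially in $U$. Since $F\in L^2(\pi)$, for $g\in\mathcal H$ and Lipschitz vector fields $\xi$ we have
\begin{equation}
\int\big(\langle\xi,F\rangle+\operatorname{div}\xi\big)g\,dm=-\int\langle\xi,\nabla g\rangle dm .
\label{ibp}
\end{equation}
The following Feynman-Kac formula is of a standard type \cite{CFKZ}. Its derivation is recalled in Appendix \ref{app:fk}. The singular forces do not appear in the perturbation.

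\begin{lemma}
\label{lem:fk}
Let $p,q\in\Rl$ and let $\phi$ be bounded and measurable. The operators that map $g$ to
\[
z\mapsto\Ex^0_z\Big[e^{pM_t+q\hat M_t-(p-q)^2S_t/4+\int_0^t\phi(Z)}g(Z(t))\Big]
\]
form the semigroup on $L^2(m)$ associated with the closed sectorial form
\[
\mathcal E(g,h)-\int\big(p\,h\langle u,\nabla g\rangle+q\,g\langle u,\nabla h\rangle+\phi gh\big)dm,\qquad g,h\in\mathcal H .
\]
The same holds on $L^2(\pi)$, without $\mathcal E_u$, if $u$ is held constant.
\end{lemma}

Let $\mathsf H$ be the self-adjoint operator on $L^2(m)$ with quadratic form
\[
\hh(g):=\int\Big|\nabla g-\frac{u}{2}g\Big|^2dm+\mathcal E_u(g,g).
\]
Formula (\ref{gir}) and the case $p=q=1/2$ of the lemma give
\begin{equation}
\Ex\Big[e^{-W_T/2+\int_0^T\phi(Z)dt}\Big]=\int e^{-T(\mathsf H-\phi)}1\,dm .
\label{half}
\end{equation}

\subsection{Bounds on the generating function}
\label{sec:cgf}

Fix $\lambda>0$, and put $a:=2\lambda+1$ and $\beta:=\lambda(1+\lambda)=(a^2-1)/4$. Under $\prob^0$, given $u$, the variables $\mathcal A_+:=e^{aM_T-a^2S_T/4}$ and $\mathcal A_-:=e^{-a\hat M_T-a^2S_T/4}$ have mean one. By (\ref{gir}) and H\"older's inequality,
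\begin{equation}
\Ex\big[e^{\lambda W_T}\big|u\big]=e^{\beta S_T}\,\Ex^0\Big[\mathcal A_+^{1/a}\big(\sqrt{\mathcal A_+\mathcal A_-}\big)^{2\lambda/a}\Big|u\Big]\le e^{\beta S_T}\,\mathcal K^{2\lambda/a},
\label{holder}
\end{equation}
where $\mathcal K:=\Ex^0[\sqrt{\mathcal A_+\mathcal A_-}\,|\,u]\le1$. This gives the upper bound in part 1 of Theorem \ref{th:ldp}.

For the lower bound write $W_T=W'+W''$, with $W':=\sum_i\int\langle\bar u,dX_i\rangle$. The forces sum to zero. So under $\prob$, given $u$, the variable $W'$ is a Gaussian functional of $\sum_iB_i$ with mean $N\int|\bar u|^2dt$ and variance twice the mean. The variable $W''=\sum_i\int\langle u_i-\bar u,dX_i\rangle$ depends only on $u$, $X(0)$ and the differences $B_i-B_j$. Hence $W'$ and $W''$ are independent given $u$. Both $e^{-W_T}$ and $e^{-W'}$ have conditional mean one, so $e^{-W''}$ does too. Jensen's inequality then gives $\Ex[e^{\lambda W''}|u]\ge1$, and the lower bound follows.

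\subsection{The large deviation principle}
\label{sec:sub}

We use the subadditive method of Ruelle and Lanford. Let $a_T(w,\epsilon):=\prob[|W_T/T-w|<\epsilon]$. We claim that for all $w_1,w_2\in\Rl$ and $\epsilon>0$
\begin{equation}
\liminf_{t\uparrow\infty}\frac1t\ln a_t\Big(\frac{w_1+w_2}{2},2\epsilon\Big)\ge\limsup_{T\uparrow\infty}\frac{1}{2T}\ln\big[a_T(w_1,\epsilon)\,a_T(w_2,\epsilon)\big].
\label{subadd}
\end{equation}
Place $2k$ blocks of length $T$ in $[0,t]$, each preceded by a gap of length 3, with $k:=\lfloor t/(2T+6)\rfloor$. Let $J$ be the complement of the blocks, so that $|J|/t\to3/(T+3)$. Let $\mathcal B$ be the event that the increments of $W/T$ over the blocks are alternately within $\epsilon$ of $w_1$ and of $w_2$. Denote by $\tilde\prob$ the law of the process in which the term $u\,dt$ is deleted during $J$. Lemma \ref{lem:erg} and the Markov property give
\[
\tilde\prob[\mathcal B]\ge\big[c_N^2\,a_T(w_1,\epsilon)\,a_T(w_2,\epsilon)\big]^k .
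\]
By Girsanov's theorem and H\"older's inequality, $\prob[\mathcal B]\ge\tilde\prob[\mathcal B]^\theta e^{-C_{N,\theta}|J|}$ for any $\theta>1$.

Under $\prob^0$, given $u$, the work $W_J$ done during $J$ is a difference of two centered Gaussian variables with variances at most $Nv^2|J|/2$. Thus (\ref{gir}) and the Cauchy-Schwarz inequality yield
\[
\limsup_{t\uparrow\infty}\frac1t\ln\prob\big[|W_J|>\epsilon t/2\big]\le C_N-c_N\epsilon^2T .
\]
If $T$ and then $t$ are large, the event $\mathcal B\cap\{|W_J|\le\epsilon t/2\}$ forces $W_t/t$ to be within $2\epsilon$ of $(w_1+w_2)/2$. We obtain (\ref{subadd}) by letting $t\uparrow\infty$, then $T\uparrow\infty$, and finally $\theta\downarrow1$.

With $w_1=w_2$, bound (\ref{subadd}) says that the upper and lower local rates agree. This gives a weak large deviation principle (\cite{DZ}, Theorem 4.1.11), and the general case of (\ref{subadd}) shows that its rate function is convex. Part 1 and (\ref{sym}) give $\Ex[e^{\lambda W_T}]\le e^{C_{N,\lambda}T}$ for all $\lambda$. Therefore the principle is full, $\psi_N$ exists, and $I_N$ is its Legendre transform (\cite{DZ}, Lemma 1.2.18 and Theorem 4.5.10). The lower bound in part 1, Jensen's inequality and (\ref{sym}) show that $\psi_N$ grows quadratically, so $I_N$ is finite. The Gallavotti-Cohen symmetry follows from (\ref{sym}). \qed

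\section{Proof of Theorem \ref{th:pos}}
\label{sec:pos}

The bound on $P$ combines three facts. A virial theorem holds for every test function with bounded Hessian (Section \ref{sec:vir}). Optimal transport supplies such a function that strongly stretches the neighborhood of each particle in at least one direction (Section \ref{sec:ot}). The strong bonds of a particle cannot all be nearly orthogonal to that direction, because such an arrangement buckles (Section \ref{sec:buck}). The use of optimal transport is inspired by Serre's estimates for positive divergence-free tensors \cite{Serre}, and the role of bounded anisotropy by \cite{FS}. Section \ref{sec:concl} concludes the proof.

\subsection{Entropy balance and virial theorem}
\label{sec:vir}

Let $f_t$ be the density of $Z(t)$ with respect to $m$. By Lemma \ref{lem:fk} with $p=1$ and $q=0$, it is a variational solution of
\begin{equation}
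\frac{d}{dt}\int\varphi f_t\,dm=-\mathcal E(\varphi,f_t)+\int\langle u,\nabla\varphi\rangle f_t\,dm,\qquad\varphi\in\mathcal H,\qquad f_0=1 .
\label{fp}
\end{equation}
Write $\Av[G]:=T^{-1}\int_0^T\!\int Gf_t\,dm\,dt$. Since $f_t\in L^2(m)$, all powers of $U$ have finite $\Av$-mean. The corrector in the next proof is the one that produces the swim pressure in the physics literature \cite{Solon}.

\begin{lemma}
\label{lem:vir}
For all $T>0$
\[
\Av\big[|\nabla\ln f|^2\big]\le Nv^2,\qquad\frac4T\int_0^T\hh(\sqrt{f_t})\,dt\le\frac{\Ex[W_T]}{T}\le Nv^2 .
\]
If $\Phi:\To^N\to\Rl$ has a $K$-Lipschitz gradient, then $\limsup_{T\uparrow\infty}|\Av[\langle F,\nabla\Phi\rangle]|\le KN(d+v^2/\gamma)$.
\end{lemma}

\begin{proof}
For $\eta>0$, differentiate $\int(f_t+\eta)\ln(f_t+\eta)dm$ by means of (\ref{fp}). By Jensen's inequality this quantity is smallest at $t=0$. Also $\mathcal E(\ln(f+\eta),f)\ge4\mathcal E(\sqrt{f+\eta},\sqrt{f+\eta})$. Integrating in time and letting $\eta\downarrow0$ gives
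\begin{equation}
\Av\big[|\nabla\ln f|^2\big]+\frac4T\int_0^T\mathcal E_u(\sqrt{f_t},\sqrt{f_t})\,dt\le\Av\big[\langle u,\nabla\ln f\rangle\big].
\label{ent}
\end{equation}
The first claim follows by the Cauchy-Schwarz inequality. Put $b:=u-\nabla\ln f$. By (\ref{ibp}), $\Ex[W_T]/T=\Av[\langle u,u+F\rangle]=\Av[\langle u,b\rangle]$, and (\ref{ent}) can be rewritten as
\[
\Av\big[|b|^2\big]+\frac4T\int_0^T\mathcal E_u(\sqrt{f_t},\sqrt{f_t})\,dt\le\Av\big[\langle u,b\rangle\big].
\]
The left side is $(4/T)\int_0^T\hh(\sqrt{f_t})dt$. It follows that $\Av[|b|^2]\le\Av[\langle u,b\rangle]\le Nv^2$, which proves the second claim.

Finally, insert $\varphi:=\Phi+\gamma^{-1}\langle u,\nabla\Phi\rangle$ in (\ref{fp}). Both propulsion processes satisfy $\mathcal Gu=-\gamma u$, so $\mathcal E_u(\varphi,f)=\int\langle u,\nabla\Phi\rangle f\,dm$. Using (\ref{ibp}) we find
\[
\frac{\Ex[\varphi(Z(T))-\varphi(Z(0))]}{T}=\Av\Big[\langle F,\nabla\Phi\rangle+\Delta\Phi+\gamma^{-1}\langle b,(\nabla^2\Phi)u\rangle\Big].
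\]
The left side tends to zero, and the last two terms contribute at most $KNd$ and $KNv^2/\gamma$.
\end{proof}

\subsection{A test function from optimal transport}
\label{sec:ot}

\begin{lemma}
\label{lem:ot}
There is $a_0>0$, depending only on $d$ and $\rho$, with the following property. For each $\epsilon\in(0,1)$ one can find $\Phi:\To^N\to\Rl$ with $\epsilon^{-1}$-Lipschitz gradient and, for each $x$, unit vectors $n_1,\dots,n_N$ such that
\[
\big\langle y,\nabla_i\Phi(x)-\nabla_j\Phi(x)\big\rangle\ge\frac{\langle y,n_i\rangle^2}{4\epsilon}\one_{\{|y|\le2a_0\epsilon\}}-|y|^2
\]
whenever $i\ne j$ and $y\in\Rl^d$ is congruent to $x_j-x_i$ modulo $L\mathbb Z^d$.
\end{lemma}

\begin{proof}
Call a family $(\varrho_1,\dots,\varrho_N)$ of probability measures on $\Rl^d$ \textit{admissible} if their second moments are finite and their projections on $\To$ add up to $\rho$ times the Lebesgue measure. In particular each $\varrho_i$ has density at most $\rho$. Let $q_i$ be its barycenter. For $x\in(\Rl^d)^N$ define the barycentric transport cost, in the sense of \cite{GRST},
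\[
\Phi(x):=\min\sum_i\Big[\frac12|x_i-q_i|^2+\frac{1-\epsilon}{2}\int|z-q_i|^2\varrho_i(dz)\Big].
\]
The minimum runs over admissible families. It is attained, since bounded second moments give weak compactness and continuity of the barycenters. Translating $x_j$ and $\varrho_j$ by the same element of $L\mathbb Z^d$ changes nothing, so $\Phi$ is periodic.

Let $\mathcal J(q)$ be the least value of $\frac12\sum_i\int|z|^2d\varrho_i$ among admissible families with barycenters $q$. It is convex and lower semicontinuous. Expanding the squares shows that $\frac12|x|^2-\Phi(x)$ is the Legendre transform of the $\epsilon$-strongly convex function $(1-\epsilon)\mathcal J(q)+\frac\epsilon2|q|^2$. Hence $\Phi$ has a Lipschitz gradient, its Hessian lies between $1-\epsilon^{-1}$ and $1$, and $\nabla_i\Phi(x)=x_i-q_i$ for a minimizing family.

Fix such a family and an index $i$. The density bound gives $\int|z-q_i|d\varrho_i\ge c$. Hence for some coordinate $k$ the vector $\frac12\int(z-q_i)\operatorname{sign}(z^k-q_i^k)\,d\varrho_i$ has length at least a constant $a_0$. Let $n_i$ be its direction. Then for all $\zeta\in\Rl^d$
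\begin{equation}
\sup_{z\in\operatorname{supp}\varrho_i}\langle\zeta,z-q_i\rangle\ge\frac12\int|\langle\zeta,z-q_i\rangle|\,d\varrho_i\ge a_0|\langle\zeta,n_i\rangle| .
\label{width}
\end{equation}
Given $j$ and $y$, translate $x_j$ and $\varrho_j$ so that $x_j-x_i=y$. Put $\Delta:=q_j-q_i$ and $\zeta:=y-\epsilon\Delta$. Exchange a small mass of $\varrho_i$ near $z\in\operatorname{supp}\varrho_i$ with an equal mass of $\varrho_j$ near $z'\in\operatorname{supp}\varrho_j$. This preserves admissibility and the sum of the second moments. Per unit mass, it changes the cost by $\langle\zeta,z'-z\rangle$ to first order, so this quantity is non-negative. Averaging over $z'$ and using (\ref{width}) gives $\langle\zeta,\Delta\rangle\ge a_0|\langle\zeta,n_i\rangle|$. With $t:=|\langle y,n_i\rangle|$ we deduce
\[
\langle y,\Delta\rangle=\langle\zeta,\Delta\rangle+\epsilon|\Delta|^2\ge a_0|\langle\zeta,n_i\rangle|+\frac{\langle y-\zeta,n_i\rangle^2}{\epsilon}\ge\min\Big\{\frac{a_0t}{2},\frac{t^2}{4\epsilon}\Big\}.
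\]
Since $\nabla_i\Phi-\nabla_j\Phi=\Delta-y$, the lemma follows.
\end{proof}

\subsection{Flat neighborhoods are unstable}
\label{sec:buck}

Let $\mathcal Y_i$ be the set of vectors of $\Rl^d$ that are congruent to $x_j-x_i$ for some $j\ne i$. Put
\[
\mathcal N_i:=\sum_{y\in\mathcal Y_i}\min\{1,|y|^{-s}\},\qquad R:=\sum_i\big(r_i^{-2}+\mathcal N_i\big)\ge N .
\]
For every configuration and every $\eta>0$ we have
\begin{equation}
\sum_i\sum_{y\in\mathcal Y_i}|y|^{-s}\le CP,\qquad R\le\eta P+C_\eta N .
\label{pack}
\end{equation}
For the first bound it suffices by symmetry to keep the particles $j$ with $r_j\ge r_i$. The corresponding vectors $y$, together with the origin, are $r_i$-separated. As $s>d$, they contribute at most $Cr_i^{-s}$. For the second bound, cut $\To$ into equal cubes of side comparable to $h\le1$, with occupation numbers $k_Q$. Then
\[
\sum_i\mathcal N_i\le Ch^{-d}\sum_Qk_Q^2\le Ch^{-d}(N+h^sP),
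\]
because pairs in the same cube are at distance at most $Ch$. It remains to take $h$ small and to use $s>2$ for the terms $r_i^{-2}$.

For a unit vector $n$ define
\[
\kappa_i:=\sum_{y\in\mathcal Y_i}|y|^{-s-2},\qquad\omega_i(n):=\frac{1}{\kappa_i}\sum_{y\in\mathcal Y_i}|y|^{-s-4}\langle y,n\rangle^2\in[0,1].
\]
The function $\omega_i$ is $2$-Lipschitz in $n$, and $|\nabla_i\,\omega_i(n)|\le C/r_i$. Let $\partial$ be the derivative with respect to $x_i$ in the direction $n$. By (\ref{Vb}) we have $|V'(r)|/r\ge cr^{-s-2}-C\min\{1,r^{-s}\}$ for all $r$, and therefore
\begin{align*}
-\partial^2U&=\sum_{y\in\mathcal Y_i}\bigg[\frac{|V'(|y|)|}{|y|}\Big(1-\frac{\langle y,n\rangle^2}{|y|^2}\Big)-V''(|y|)\frac{\langle y,n\rangle^2}{|y|^2}\bigg]\\
&\ge\big[c-C\omega_i(n)\big]\kappa_i-C\mathcal N_i .
\end{align*}
Fix a constant $\omega_0>0$ so small that $\omega_i(n)\le3\omega_0$ implies $-\partial^2U\ge c\kappa_i-C\mathcal N_i$. We call the particle $i$ \textit{flat} if $\omega_i(n)\le\omega_0$ for some $n$.

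\begin{lemma}
\label{lem:flat}
For all $T>0$ one has $\Av\big[\sum_{i\text{ flat}}r_i^{-s}\big]\le C\,\Av[R]$.
\end{lemma}

\begin{proof}
If $\phi\in\mathcal H$ has compact support in $\mathcal X$, integration by parts gives
\[
-\int\phi^2\,\partial^2U\,dm=\int\big[2\phi\,\partial\phi\,\partial U-\phi^2(\partial U)^2\big]dm\le\int(\partial\phi)^2dm .
\]
Let $\theta$ be a Lipschitz cutoff that equals 1 on $[0,2\omega_0]$ and vanishes beyond $3\omega_0$. We take $\phi:=\theta(\omega_i(n))\sqrt{f_t}$. An additional cutoff in $U$ can be removed because all powers of $U$ have finite mean. This yields
\[
\Av\big[\kappa_i\one_{\{\omega_i(n)\le2\omega_0\}}\big]\le C\,\Av\big[|\nabla_i\ln f|^2+r_i^{-2}+\mathcal N_i\big].
\]
Sum over $i$ and over $n$ in a finite $(\omega_0/2)$-net of the sphere. The claim follows from $r_i^{-s}\le1+\kappa_i$ and Lemma \ref{lem:vir}.
\end{proof}

\subsection{The bounds on the energy and on the mean entropy production}
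\label{sec:concl}

Take $\Phi$ from Lemma \ref{lem:ot} and set $\delta:=\min\{r_0,2a_0\epsilon\}$. By the antisymmetry of the pair forces, (\ref{Vb}) and (\ref{pack}),
\begin{align*}
-\langle F,\nabla\Phi\rangle&=\frac12\sum_i\sum_{y\in\mathcal Y_i}\frac{|V'(|y|)|}{|y|}\langle y,\nabla_i\Phi-\nabla_j\Phi\rangle\\
&\ge\frac c\epsilon\sum_i\sum_{y\in\mathcal Y_i,\,|y|\le\delta}\frac{\langle y,n_i\rangle^2}{|y|^{s+2}}-CP ,
\end{align*}
where $j$ is the particle associated with $y$. If $i$ is not flat, the last inner sum is at least
\[
\omega_0r_i^2\kappa_i-\delta^{-s}\mathcal N_i\ge\omega_0(r_i^{-s}-1)-\delta^{-s}\mathcal N_i .
\]
Consequently
\[
-\langle F,\nabla\Phi\rangle\ge\Big(\frac c\epsilon-C\Big)P-C_\epsilon\Big(R+\sum_{i\text{ flat}}r_i^{-s}\Big),
\]
with $c$ and $C$ independent of $\epsilon$. Fix $\epsilon$ so that $c/\epsilon-C\ge2$. Lemma \ref{lem:flat} and (\ref{pack}), with $\eta$ small, give $\Av[P]\le-\Av[\langle F,\nabla\Phi\rangle]+CN$. The virial theorem now proves the first claim of Theorem \ref{th:pos}.

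For $K\ge1$, call the particle $i$ \textit{$K$-loose} if $\sum_{y\in\mathcal Y_i,\,|y|\le2}|y|^{-s}\le K$, and let $\mathcal L_K(x)$ be the number of such particles. Each of them contributes to $\hh$, as Appendix \ref{app:loose} shows.

\begin{lemma}
\label{lem:loose}
For all $K\ge1$ and $g\in\mathcal H$ one has $\hh(g)\ge c_K\int\mathcal L_K\,g^2dm$.
\end{lemma}

By (\ref{pack}), $\mathcal L_K\ge N-CP/K$. So there is a constant $K$ such that $\Av[\mathcal L_K]\ge N/2$ for all large $T$. Lemmas \ref{lem:vir} and \ref{lem:loose} give $\bar w_N\ge2c_K=:w_\star$. \qed

\section{Proof of Theorem \ref{th:arrest}}
\label{sec:arrest}

In view of (\ref{half}), we look for a function whose $\hh$-energy per particle is small. It will describe a crystal with a tiny lattice spacing $\ell$. Holding the crystal together costs only a surface term. Inside the crystal each particle stays within distance $\ell$ of its site, so that its propulsion is almost a conservative force.

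\subsection{A compressed crystal}

Let $n:=\lfloor N^{1/d}\rfloor$. Let $\Lambda\subset\mathbb A$ consist of the $n^d$ points whose coordinates in a fixed basis of $\mathbb A$ lie in $\{0,\dots,n-1\}$. Extend displacements $y=(y_z)_{z\in\Lambda}$ to $\mathbb A$ periodically, and define the energy of the periodic crystal by
\[
\tilde U(y):=\frac12\sum_{z\in\Lambda}\ \sum_{w\in\mathbb A\setminus\{0\}}V\big(\ell|w+y_{z+w}-y_z|\big).
\]
The following stability property is proved in Appendix \ref{app:lat}.

\begin{lemma}
\label{lem:lat}
Assume (\ref{steep}). There are constants $\delta,\ell_0\in(0,1/4)$ such that, for all $n$ and $\ell\le\ell_0$, the function
\[
\tilde U(y)-c\,\ell^{-s}\sum_{z\in\Lambda}\sum_{|w|=1}|y_{z+w}-y_z|^2
\]
is convex on the set where $|y_z|\le\delta$ for all $z$.
\end{lemma}

We decrease the constant $\ell_0$ whenever necessary, and we suppose for now that
\begin{equation}
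n^{-1/(2s+5)}\le\ell\le\ell_0 .
\label{ell}
\end{equation}
In particular $N$ is large. Label $n^d$ of the particles by $\Lambda$ and write their positions as $x_z=\ell(z+y_z)$. When all $|y_z|\le\delta$, they occupy a region of diameter at most $L/4$. There remain at most $Cn^{d-1}$ spare particles. Assign to them points $o_i\in\To$ at distance at least 2 from that region and from each other. Let $\chi(y):=\min\{1,2-2|y|/\delta\}_+$, which is log-concave, and set
\[
g_0(x):=e^{\frac12(U-\tilde U)-\frac12\ell^2|y|^2}\prod_{z\in\Lambda}\chi(y_z)\prod_{i\text{ spare}}\chi(x_i-o_i).
\]

\begin{lemma}
\label{lem:g0}
Under (\ref{ell}) one has $\int|\nabla g_0|^2d\pi\le CN\ell^2\int g_0^2\,d\pi$.
\end{lemma}

\begin{proof}
We estimate the contribution of each type of factor to the ratio of the two integrals. The spare particles contribute at most $Cn^{d-1}\le CN\ell^2$. Since $\nabla_{x_z}=\ell^{-1}\nabla_{y_z}$, the factor $e^{-\ell^2|y|^2/2}$ contributes at most $CN\ell^2$.

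On the support of $g_0$, the difference $\tilde U-U$ consists of the terms of $\tilde U$ with $z+w\notin\Lambda$. These terms are non-negative and vanish unless $|w|\le2/\ell$. So they involve at most $Cn^{d-1}/\ell$ particles, and the gradient with respect to each of these is at most $C\ell^{-s-1}$. By (\ref{ell}),
\[
|\nabla(\tilde U-U)|^2\le Cn^{d-1}\ell^{-2s-3}\le CN\ell^2 .
\]

Finally, consider the cutoff at a site $z$. Let $\mu_z$ be the probability measure with density proportional to
\[
\one_{\{|y_z|\le\delta\}}\,e^{-\tilde U(y)-\ell^2|y|^2}\prod_{z'\ne z}\chi(y_{z'})^2 .
\]
The contribution of this cutoff is at most $C\ell^{-2}\mu_z(|y_z|>\delta/2)/\mu_z(|y_z|\le\delta/2)$. The measure $\mu_z$ is invariant under the inversion $y_{z'}\mapsto-y_{2z-z'}$, so $y_z$ has mean zero. By Lemma \ref{lem:lat}, $\mu_z$ is a Gaussian measure multiplied by a log-concave function. Such a factor can only decrease the variances of linear functions (\cite{BL}, Theorem 5.1). Computing the Gaussian variance by Fourier transform, we get
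\[
\int|y_z|^2d\mu_z\le\frac{C}{n^d}\sum_{j\in\mathbb Z^d,\ |j|_\infty\le n/2}\frac{1}{\ell^{-s}|j/n|^2+\ell^2}\le C\Big(\frac{1}{n^d\ell^2}+\ell^s\ln\frac1\ell\Big)\le C\ell^4 .
\]
Here we used $d\ge2$, $s>4$ and (\ref{ell}). By Chebyshev's inequality each site contributes at most $C\ell^2$.
\end{proof}

\subsection{The flat stretch of the rate function}

For $|\xi|\le\ell$ and a single propulsion $u$, define
\[
h(\xi,u):=\frac{1+\langle\xi,u\rangle/2}{\big[1+\int\langle\xi,u'\rangle^2\nu(du')/4\big]^{1/2}} .
\]
Then $0\le h\le2$, $\int h^2d\nu=1$ and $|\nabla_\xi h-uh/2|\le C\ell$. Since $h$ is affine in $u$, we also have $-\int h\,\mathcal Gh\,d\nu\le C\ell^2$. Put $g_1:=g_0\prod_zh(\ell y_z,u_z)$. The propulsions of the spare particles add at most $Cn^{d-1}$ to the Rayleigh quotient, and Lemma \ref{lem:g0} gives
\[
\hh(g_1)\le CN\ell^2\int g_1^2\,dm .
\]

Let $g$ be the sum of the $N!$ copies of $g_1$ obtained by relabeling the particles. Their supports in $x$ are disjoint, so $g$ satisfies the same inequality and $0\le g\le2^N$. On the support of $g_0$ we have $\tilde U\le CN\ell^{-s}$, and the normalizing constant of $\pi$ is at most $L^{dN}$. Hence
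\[
\int g^2dm\ge N!\,L^{-dN}(c\ell^d)^Ne^{-CN\ell^{-s}}\ge e^{-CN\ell^{-s}} .
\]
The semigroup $e^{-T\mathsf H}$ preserves positivity. Formula (\ref{half}) and Jensen's inequality for the spectral measure of $g$ yield
\[
\Ex\big[e^{-W_T/2}\big]\ge4^{-N}\int g\,e^{-T\mathsf H}g\,dm\ge e^{-CN(\ell^{-s}+T\ell^2)} .
\]
Choose $\ell:=\max\{n^{-1/(2s+5)},T^{-\alpha/2}\}$. Since $\alpha(s+2)\le2$, we have $\ell^{-s}\le T\ell^2$ when $T\ge1$. So if $\ell\le\ell_0$, then
\begin{equation}
\Ex\big[e^{-W_T/2}\big]\ge e^{-CNT(N^{-\alpha}+T^{-\alpha})} .
\label{key}
\end{equation}
If $\ell>\ell_0$, then $N^{-\alpha}+T^{-\alpha}\ge c$, and (\ref{key}) follows from Jensen's inequality and $\Ex[W_T]\le NTv^2$.

By (\ref{sym}), the convex function $\lambda\mapsto\Ex[e^{\lambda W_T}]$ equals one at $-1$ and $0$ and is smallest at $-1/2$. Time reversal and the Cauchy-Schwarz inequality also give
\[
\Ex\big[e^{-W_T/2}\big]\le2\,\Ex\big[e^{-W_T/2}\one_{\{W_T\le0\}}\big]\le2\,\prob[W_T\le0]^{1/2}.
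\]
Part 1 of Theorem \ref{th:arrest} follows. Next, $I_N(0)=-\psi_N(-1/2)\le CN^{-\alpha}$ and $I_N(\bar w_N)=0$. Convexity proves part 2 on $[0,\bar w_N]$, and the Gallavotti-Cohen symmetry proves it on $[-\bar w_N,0]$.

\subsection{Phase separation}

\begin{lemma}
\label{lem:vol}
For all $\eta>0$ and $g\in\mathcal H$ one has $\int(\mathcal V-\eta N)g^2dm\le C_\eta\,\hh(g)$.
\end{lemma}

\begin{proof}
By density we may take $g$ Lipschitz with compact support in $\mathcal X$. Fix an integer $k$. Call a particle \textit{sparse} if at most $k$ particles, itself included, lie within distance 2 of it. A point within distance one of a particle that is not sparse has more than $k$ particles within distance 3. Such points fill a volume of at most $CN/k$. Fix $\delta'<\min\{r_0,1/(2k)\}$. A sparse particle with $r_i\ge\delta'$ is $K$-loose for $K:=k\delta'^{-s}$. If $\Gamma$ is the number of sparse particles with $r_i<\delta'$, then
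\begin{equation}
\mathcal V\le C\big(N/k+\mathcal L_K+\Gamma\big).
\label{vol}
\end{equation}

We bound $\Gamma$ by dilating small clusters. For $l=1,\dots,k$ put
\[
\theta_l(r):=\min\{1,2-4k|r-l/k|\}_+,\qquad\chi_{il}:=\one_{\{i\text{ sparse}\}}\Big[1-\sum_{j\ne i}\theta_l(r_{ij})\Big]_+ ,
\]
and define a vector field by
\[
\xi_j:=\sum_{i\ne j}\sum_{l=1}^k\chi_{il}\,\one_{\{r_{ij}<l/k\}}\,(x_j-x_i).
\]
Each summand is a $C_k$-Lipschitz function of $x_j$. Indeed, it vanishes unless $r_{ij}\le l/k-1/(4k)$, and in that region the sparseness of $i$ does not depend on $x_j$. Moreover, at most $k$ sparse particles lie within distance one of $x_j$. Hence $|\xi|^2+|\operatorname{div}\xi|\le C_kN$.

Suppose that $\chi_{il}>0$, and consider the cluster of particles within distance $l/k$ of $x_i$. The contribution of $(i,l)$ to $\langle\xi,F\rangle$ is $\chi_{il}$ times a sum over pairs. A pair inside the cluster at distance $r$ gives $r|V'(r)|\ge0$. At most $k^2$ pairs interact across the boundary of the cluster, each at distance at least $1/(2k)$, and together they give at least $-C_k$. The sets $\{\theta_l>0\}$ are disjoint, so every sparse particle $i$ has $\chi_{il}=1$ for some $l$. Therefore $\langle\xi,F\rangle\ge c\delta'^{-s}\Gamma-C_kN$. Integrating by parts in each $x_j$ separately gives
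\[
\delta'^{-s}\int\Gamma g^2dm\le C_k\int\big(Ng^2+|\nabla g|^2\big)dm\le C_k\Big[N\int g^2dm+\hh(g)\Big].
\]
Insert this bound and Lemma \ref{lem:loose} in (\ref{vol}), and choose first $k$ large and then $\delta'$ small.
\end{proof}

Take $\eta:=\epsilon/(2\rho)$ and $\phi:=(\mathcal V-\eta N)/C_\eta$. The lemma says that $\mathsf H-\phi\ge0$, so the expectation in (\ref{half}) is at most one. By Markov's inequality,
\[
\prob\Big[e_{N,T}\le w,\ \frac1T\int_0^T\mathcal V\,dt\ge\epsilon L^d\Big]\le e^{NT(w/2-\eta/C_\eta)} .
\]
For $w\ge0$ we divide by $\prob[e_{N,T}\le w]\ge\prob[W_T\le0]$ and use part 1. This gives part 3 for a small enough $\kappa$. \qed

\section{Proof of Theorem \ref{th:flock}}
\label{sec:flock}

Let $\lambda>0$ be such that $\beta:=\lambda(1+\lambda)>\beta_c$, and put $a:=2\lambda+1$. Choose $\eta>0$ so small that $e^\eta\beta_c<\beta-\eta$ and $\eta\le(2\lambda/a)\ln2$. Let $J_T$ be the total number of tumbles up to time $T$. For each particle, sum over its number $k$ of tumbles, drop the factor due to the last run, and integrate the durations of the first $k$ runs over $(0,\infty)$. This gives
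\begin{equation}
\Ex\Big[e^{\eta J_T-(\beta-\eta)(Nv^2T-S_T)}\Big]\le\bigg[e^{-\gamma T}\sum_{k\ge0}\Big(\frac{e^\eta\beta_c}{\beta-\eta}\Big)^k\bigg]^N=C_{N,\lambda}\,e^{-\gamma NT}.
\label{runs}
\end{equation}
As $S_T\le Nv^2T$, the upper bound of Theorem \ref{th:ldp} yields $\psi_N(\lambda)\le\beta v^2-\gamma$. On the other hand, with probability proportional to $e^{-\gamma NT}$, no particle tumbles and all propulsions lie in a given neighborhood of a point of $\operatorname{supp}\nu$ of norm $v$. The lower bound of Theorem \ref{th:ldp} then gives the opposite inequality. Thus
\[
\psi_N(\lambda)=\lambda(1+\lambda)v^2-\gamma .
\]
The derivative $\psi_N'(\lambda)=av^2$ takes every value $w>w_c$, and $I_N(w)=\lambda w-\psi_N(\lambda)=\gamma+\lambda^2v^2$. This is part 1.

For part 2 we show that the factor $\mathcal K$ in (\ref{holder}) penalizes misalignment. For constant $u$, let $\mathsf T^u_t$ be the semigroup on $L^2(\pi)$ given by Lemma \ref{lem:fk} with $p=-q=a/2$ and $\phi=0$. Its weight is $\sqrt{\mathcal A_+\mathcal A_-}$, and its form is
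\[
\mathfrak b(g,h):=\int\langle\nabla g,\nabla h\rangle d\pi-\frac a2\int\big(h\langle u,\nabla g\rangle-g\langle u,\nabla h\rangle\big)d\pi .
\]
Since $\mathfrak b(g,g)=\|\nabla g\|^2$, it is a contraction semigroup. The next lemma is a hypocoercive estimate in the spirit of \cite{DMS}.

\begin{lemma}
\label{lem:hypo}
For each $\epsilon>0$ there is $\tau>0$, depending on $N$, $\lambda$ and $\epsilon$, such that $\|\mathsf T^u_\tau\|\le1/2$ whenever $\max_i|u_i|\le v$ and $\max_{i,j}|u_i-u_j|\ge\epsilon$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $N$, $\lambda$ and $\epsilon$. Let $\varphi:=\langle u,F\rangle$. If $u_i\ne u_j$, then $\varphi$ diverges when $x_j$ approaches $x_i$ along $u_j-u_i$, so it is not identically zero. By compactness of the set of allowed $u$, we have $\|\varphi\|\ge c$ and $\|\varphi\|+\|\nabla\varphi\|\le C$. By (\ref{ibp}), $\mathfrak b(1,\varphi)=-\frac a2\|\varphi\|^2$. Reversibility and the minorization in Lemma \ref{lem:erg} imply the Poincar\'e inequality $\|g-\pi(g)\|\le C\|\nabla g\|$.

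Let $g_t:=\mathsf T^u_tg$ with $g\ge0$ and $\|g\|=1$. Splitting $g_t$ into its mean and the remainder, we find
\[
\frac{d}{dt}\int\varphi g_t\,d\pi=-\mathfrak b(g_t,\varphi)\ge c\,\pi(g_t)-C\|\nabla g_t\|\ge c\|g_t\|-C\|\nabla g_t\| .
\]
The norm $\|g_t\|$ is non-increasing, and $\int_0^\infty\|\nabla g_t\|^2dt\le1/2$. Integration gives $c\tau\|g_\tau\|\le C(1+\sqrt\tau)$. As $\mathsf T^u_\tau$ preserves positivity, the lemma follows for large $\tau$.
\end{proof}

Let $D_T$ be the amount of time in $[0,T]$ during which $\max_{i,j}|u_i-u_j|\ge\epsilon$. The path of $u$ is constant on $J_T+1$ intervals. By the Markov property, $\mathcal K$ is at most the product of the norms of the corresponding semigroups. Hence $\mathcal K\le\min\{1,2^{J_T+1-D_T/\tau}\}$, and by the choice of $\eta$
\[
\mathcal K^{2\lambda/a}\le e^{\eta(J_T+1-D_T/\tau)} .
\]
Combining this with (\ref{holder}) and (\ref{runs}), we obtain
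\begin{equation}
\Ex\Big[e^{\lambda W_T+\eta D_T/\tau+\eta(Nv^2T-S_T)}\Big]\le C_{N,\lambda}\,e^{NT\psi_N(\lambda)} .
\label{final}
\end{equation}
The identity $|u|^2/N-|\bar u|^2=N^{-1}\sum_i|u_i-\bar u|^2$ shows that
\[
\int_0^T\big(v^2-|\bar u|^2\big)dt\le\frac{Nv^2T-S_T}{N}+v^2D_T+\epsilon^2T .
\]
Let $w=av^2$, and consider the event that $e_{N,T}\ge w$ while the left side exceeds $2\epsilon^2T$. By (\ref{final}) and Markov's inequality, its probability is at most $C_{N,\lambda}\exp[-NTI_N(w)-c_{N,\lambda,\epsilon}T]$. The large deviation principle and the continuity of $I_N$ give $\prob[e_{N,T}\ge w]\ge e^{-NTI_N(w)-o(T)}$. Since $\epsilon$ is arbitrary, part 2 follows. \qed

\appendix

\section{Proof of Lemma \ref{lem:erg}}
\label{app:erg}

We first show that $U$ is a Lyapunov function; similar bounds on singular forces appear in \cite{HM}. Link two particles when their distance is less than $\min\{r_0,1/N\}$. Each connected cluster has diameter less than one. Let $\xi_i$ be the position of the particle $i$ relative to a chosen member of its cluster. Pairs in the same cluster contribute $r_{ij}|V'(r_{ij})|$ to $\langle\xi,F\rangle$, and the other pairs contribute bounded amounts. So $\langle\xi,F\rangle\ge cU-C_N$, whence $|F|\ge c_NU-C_N$. Also $|\Delta U|\le C_N(1+U)^{1+2/s}$ with $s>2$. Therefore, whenever $\max_i|u_i|\le v$,
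\begin{equation}
\Delta U+\langle u+F,\nabla U\rangle\le C_N-c_N\big(U^2+|F|^2\big).
\label{lyap}
\end{equation}
It\^o's formula holds for functions with locally Lipschitz gradient (\cite{Krylov}, Section 2.10). So (\ref{lyap}) excludes collisions, with or without propulsion. Comparison with the equation $y'=C_N-c_Ny^2$ gives $\sup_z\Ex^0_z[U(X(1))]<\infty$.

Hence there is a compact set $\mathcal C\subset\mathcal X$ that the passive positions occupy at time one with probability at least $1/2$, from any start. Their transition density $p_t$ with respect to $\pi$ is symmetric, and by ellipticity it is continuous and positive on $\mathcal X\times\mathcal X$. It follows that $p_3\ge\frac14\min_{\mathcal C\times\mathcal C}p_1>0$ everywhere. The kernel at time 3 of either propulsion process dominates a multiple of $\nu$. This proves the minorization.

By Girsanov's theorem and the Cauchy-Schwarz inequality, $\prob_z[Z(3)\in\mathcal B]\ge c_Nm(\mathcal B)^2$ for all $z$ and $\mathcal B$. The active process is thus irreducible and satisfies Doeblin's condition, so it is positive Harris recurrent (\cite{MT}, Chapter 16). By (\ref{lyap}), $\Ex\int_0^T|F|^2dt\le C_N(1+T)$. Consequently $|F|$ is integrable for the invariant law, and its time averages are uniformly integrable. The ergodic theorem applies to the first term of
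\[
\frac{W_T}{T}=\frac1T\int_0^T\langle u,u+F\rangle dt+\frac{\sqrt2}{T}\int_0^T\langle u,dB\rangle ,
\]
and the second term tends to zero in $L^2$. \qed

\section{Proof of Lemma \ref{lem:fk}}
\label{app:fk}

The weight in the lemma equals
\[
e^{(p-q)M_t-(p-q)^2S_t/4}\,e^{\int_0^t(\phi-q\langle u,F\rangle)} .
\]
Kill the process when $U$ reaches a level $k$. All coefficients are then bounded. By the Girsanov and Feynman-Kac formulas, the weight adds $(p-q)\langle u,\nabla\rangle+\phi-q\langle u,F\rangle$ to the generator. Since $\int\langle u,F\rangle gh\,dm=-\int\langle u,\nabla(gh)\rangle dm$, the killed semigroup corresponds to the stated form with Dirichlet conditions on $\{U<k\}$. These forms are restrictions of one closed sectorial form to increasing subspaces whose union is dense in $\mathcal H$. So the resolvents, and hence the semigroups, converge strongly as $k\uparrow\infty$. For $g\ge0$ the expectations converge monotonically to the stated ones, because there are no collisions. The case of constant $u$ is identical. \qed

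\section{Proof of Lemma \ref{lem:loose}}
\label{app:loose}

Cut $\To$ into equal cubes with diameter between $K^{-1/s}/4$ and $K^{-1/s}/2$. Fix $i$, and freeze the positions and propulsions of the other particles. If $i$ is $K$-loose at some point of a cube $Q$, then by (\ref{Vb}) its interaction energy lies in $[0,CK]$ throughout $Q$. Both propulsion processes have spectral gap $\gamma$. After summing over such cubes and over $i$, it therefore suffices to prove the one-particle inequality
\[
\int_Q\nu(g^2)\,dx\le C_K\,\mathfrak q,\qquad\mathfrak q:=\int_Q\big[\nu(|G|^2)+\nu(g'^2)\big]dx ,
\]
where $G:=\nabla g-ug/2$, $\bar g:=\nu(g)$ and $g':=g-\bar g$.

As $\nu$ is centered, $\nabla\bar g=\nu(G)+\nu(ug')/2$, so $\int_Q|\nabla\bar g|^2dx\le C\mathfrak q$. Let $\theta$ be a smooth probability density with compact support in $Q$, obtained by rescaling a fixed one. Integrating $\theta\langle u,G\rangle$ gives
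\[
\frac{\nu(|u|^2)}{2}\int_Q\theta\bar g\,dx=-\int_Q\Big[\theta\,\nu(\langle u,G\rangle)+\langle\nabla\theta,\nu(ug')\rangle+\frac\theta2\,\nu(|u|^2g')\Big]dx .
\]
Hence $(\int_Q\theta\bar g\,dx)^2\le C_K\mathfrak q$. The Poincar\'e inequality on $Q$ yields $\int_Q\bar g^2dx\le C_K\mathfrak q$, which is the claim. \qed

\section{Proof of Lemma \ref{lem:lat}}
\label{app:lat}

As $\ell\downarrow0$, the Hessian of $x\mapsto(As)^{-1}\ell^sV(\ell|x|)$ converges to the quadratic form
\[
\zeta\mapsto|x|^{-s-2}\big[(s+2)\langle x,\zeta\rangle^2/|x|^2-|\zeta|^2\big],
\]
locally uniformly in $x\ne0$. By (\ref{Vb}) its norm is always at most $C|x|^{-s-2}$. Fix $\eta\in(0,1)$, and let $b_w:=1+\eta$ if $|w|\le1/\eta$ and $b_w:=C$ otherwise. If $\delta$ and $\ell_0$ are small, then within distance $2\delta$ of any $w\in\mathbb A\setminus\{0\}$ this Hessian is at least
\[
\mathcal Q_w(\zeta):=(s+2)\langle w,\zeta\rangle^2\one_{\{|w|=1\}}-b_w|w|^{-s-2}|\zeta|^2 .
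\]
By Fourier transform on $\mathbb A/n\mathbb A$, it suffices to prove for all $k,\zeta\in\Rl^d$ that
\begin{equation}
\sum_{w\ne0}|e^{\mathrm i\langle k,w\rangle}-1|^2\mathcal Q_w(\zeta)\ge c\,\sigma(k)|\zeta|^2,\qquad\sigma(k):=\sum_{|w|=1}|e^{\mathrm i\langle k,w\rangle}-1|^2 .
\label{korn}
\end{equation}

We work in the coordinates of $\Rl^{d+1}$, so that $\sum_a\zeta_a=0$ and the unit vectors of $\mathbb A$ are $(e_a-e_b)/\sqrt2$ with $a\ne b$. Let $t_a$ be $e^{\mathrm ik_a/\sqrt2}$ minus the average of these $d+1$ numbers. Then $\sigma(k)=\sum_{a,b}|t_a-t_b|^2=2(d+1)|t|^2$. Expanding the squares,
\begin{align*}
\sum_{|w|=1}|e^{\mathrm i\langle k,w\rangle}-1|^2\langle w,\zeta\rangle^2&=\frac12\sum_{a,b}|t_a-t_b|^2(\zeta_a-\zeta_b)^2\\
&=(d+1)\sum_a|t_a|^2\zeta_a^2+|t|^2|\zeta|^2+2\Big|\sum_at_a\zeta_a\Big|^2\ge\frac{\sigma(k)|\zeta|^2}{2(d+1)} .
\end{align*}

A lattice vector $w=j/\sqrt2$ is a sum of $\frac12\sum_a|j_a|\le|w|^2$ unit vectors of $\mathbb A$. Apply the triangle and Cauchy-Schwarz inequalities along this decomposition. Then average over the permutations of the coordinates, which preserve $|w|$ and act transitively on the $d(d+1)$ unit vectors. The result is
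\[
\sum_{w\ne0}b_w|w|^{-s-2}|e^{\mathrm i\langle k,w\rangle}-1|^2\le\frac{\sigma(k)}{d(d+1)}\sum_{w\ne0}b_w|w|^{2-s}.
\]
By (\ref{steep}), the last sum is smaller than $d(s+2)/2$ if $\eta$ is small. The two estimates together prove (\ref{korn}). \qed

\end{document}
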